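# Variable clustering for extremes beyond pairwise dependence: recovering every asymptotic independence block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotic Independent block (AI-block) models divide the components of a stationary process into clusters whose maxima are independent in the limit. Existing recovery guarantees require detectable dependence between pairs of variables. We show that low-order dependence is insufficient in general: two processes in dimension $d$ can have different, well-separated partitions while all their margins of order up to a constant times $\sqrt d$ are statistically indistinguishable. We then give a polynomial-time algorithm that recovers the partition of any AI-block model from $k$ block maxima of a mixing process as soon as
$$\gamma\gtrsim\Theta\Big(\delta+\sqrt{\ln(2\Theta)\ln(d)/k}\Big).$$
Here $\gamma$ is the smallest value of the Sum of Extremal COefficients (SECO) criterion over partitions that cut a cluster, $\Theta$ is the largest extremal coefficient of a cluster, and $\delta$ is the pre-asymptotic bias. Neither the number of clusters nor their sizes enter. A minimax lower bound shows that the condition is optimal, including its dependence on $\Theta$, up to a factor $\ln k$ in the stochastic term.

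**Keywords:** Asymptotic independence, Block maxima, Extremal coefficient, High dimensional models, Minimax separation, Variable clustering.

## 1. Introduction

**Motivation.** Floods, storms and heat waves do most damage when they strike several places at once. When thousands of variables are recorded, a first step in assessing this risk is to divide them into groups whose extremes can be modelled separately. Goix et al. (2017), Chiapino et al. (2019) and Butsch and Fasen-Hartmann (2026) look for sets of variables that are extreme together. Bernard et al. (2013) cluster weather stations through a pairwise distance. Boulin (2024) and Capel et al. (2026) derive clusters from max-linear and Hüsler–Reiss models.

Boulin, Di Bernardino, Laloë and Toulemonde (2023a), hereafter BDLT, gave the problem a nonparametric target: the finest partition into clusters with asymptotically independent maxima. Their algorithm ECO recovers it when every pair within a cluster is dependent (their Condition $\mathcal B$), with extremal correlation above the order of the bias plus $\sqrt{\ln(d)/k}$. Their experiments show that ECO deteriorates when Condition $\mathcal B$ fails.

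BDLT also propose the SECO, which vanishes exactly on the partitions that cut no cluster. Their guarantee for it compares the true partition with one given competitor, in expectation. It needs a gap that grows with the number of clusters and with the square of their size, which they consider too pessimistic. Boulin et al. (2023b) apply the SECO to pairs of vectors fixed in advance. These results leave open which AI-block models can be learned, and from how much data.

Pairwise methods are natural, because pairwise independence implies independence for max-stable laws. In high dimension this implication is fragile. Suppose that $N$ nearby stations share most of their extremes. Suppose also that half of the extremes at a distant station coincide with a local storm over a single one of the $N$ stations, chosen at random. Every extremal correlation with the distant station is then $1/(2N)$, although that station depends strongly on the region.

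Our contribution is threefold.

1. Margins of order about $\sqrt d$ are needed to identify the partition, however accurately they are estimated (Theorem 1).
2. An algorithm that repeatedly merges groups on the basis of their maxima recovers every AI-block model under a condition on the SECO gap alone (Theorem 2 and Corollary 1). For the processes of Theorem 1 it needs only $O(\ln d)$ block maxima.
3. Its separation condition is minimax optimal up to a logarithmic factor (Theorem 3).

Several ideas come from elsewhere. The dependence coefficient between two groups is that of Ferreira (2011) and Ferreira and Ferreira (2011). Merging in simultaneous rounds goes back to Borůvka (1926), and Ahn et al. (2012) use fresh randomness in each round for graph sketching. Theorem 1 rests on the limits of approximate inclusion–exclusion (Linial and Nisan, 1990), through a construction in the manner of Špalek (2008). Outside extreme value theory, Narasimhan and Bilmes (2004) and Bogdanov and Wang (2020) learn variable partitions from cut functions.

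**Notations.** We write $[d]=\{1,\dots,d\}$, with $d\ge2$. A *group* is a nonempty subset of $[d]$, and a *split* of a group is a partition of it into two groups. The vector $\mathbf x_A$ is $\mathbf x$ with the coordinates outside $A$ set to zero, and $|\mathbf x|=\sum_j|x_j|$. Operations on vectors are componentwise. The letters $c,C$ denote positive universal constants.

**Structure of the paper.** Section 2 presents the model and the obstruction to low-order methods. Section 3 contains the algorithm and the upper and lower bounds. Section 4 verifies the hypotheses for a persistent process, uniformly in the dimension. Proofs are in the appendices.

## 2. A general model for variable clustering

### 2.1 Background setting

Let $(\mathbf Z_t,t\in\mathbb Z)$ be a strictly stationary process in $\mathbb R^d$ with continuous margins. A record of length $n$ is cut into $k=\lfloor n/m\rfloor$ blocks of length $m$. Their componentwise maxima $\mathbf M_1,\dots,\mathbf M_k$ have a common copula $C_m$. We assume that $C_m$ converges, as $m\to\infty$, to an extreme value copula
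$$C_\infty(e^{-\mathbf x})=e^{-L(\mathbf x)},\qquad L(\mathbf x)=\int\max_j x_jf_j\,dH,\tag{1}$$
where $H$ is a finite measure, $f_j\ge0$ and $\int f_j\,dH=1$. Every stable tail dependence function $L$ has this form (Beirlant et al., 2004, Chapter 8).

BDLT show that there is a unique finest partition $\bar O=\{\bar O_1,\dots,\bar O_G\}$ such that $L(\mathbf x)=\sum_gL(\mathbf x_{\bar O_g})$. Its elements are the *clusters* of the AI-block model. We measure the bias on two clusters at a time:
$$\delta_m=\max_{g,h}\ \sup\big\{|C_m(\mathbf u)-C_\infty(\mathbf u)|:\ u_j=1\text{ for }j\notin\bar O_g\cup\bar O_h\big\}.$$
Thus $\delta_m\le\|C_m-C_\infty\|_\infty$, the quantity controlled by the second-order condition in Section 3.3 of BDLT.

Serial dependence enters through the sum $\bar\varphi$ of the $\varphi$-mixing coefficients of $(\mathbf M_i)$, recalled in Appendix A. Under the algebraic mixing assumed by BDLT, $\bar\varphi$ is bounded uniformly in $m$.

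### 2.2 Extremal dependence between groups

The extremal coefficient of a group is $\theta(A)=L(\mathbf 1_A)\in[1,|A|]$. It is often read as the effective number of independent variables in $A$. For disjoint groups, put
$$\sigma(A,B)=\theta(A)+\theta(B)-\theta(A\cup B),\qquad\chi(A,B)=\frac{\sigma(A,B)}{\max\{\theta(A),\theta(B)\}}.$$
For two singletons, $\chi(a,b)$ is the usual extremal correlation. The groups are independent under $C_\infty$ if and only if $\sigma(A,B)=0$ (Ferreira, 2011). For a partition $O$, the criterion of BDLT is $\mathrm{SECO}(O)=\sum_{A\in O}\theta(A)-\theta([d])$.

**Definition 1.** The *effective size* and the *SECO gap* of the model are
$$\Theta=\max_g\theta(\bar O_g),\qquad\gamma=\min\{\sigma(A,B):(A,B)\text{ is a split of a cluster}\},$$
with $\gamma=\infty$ if all clusters are singletons.

Since $\bar O$ is the finest partition, $\gamma>0$ in every model. Splitting off one variable shows that $\gamma\le1$ whenever it is finite. By subadditivity of $\theta$, $\gamma$ is also the smallest SECO of a partition that cuts a cluster. The next notion covers both this gap and pairwise separation.

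**Definition 2.** A cluster $O$ is *$\eta$-cohesive* if each of its splits $(A,B)$ satisfies
$$\max_{a\in A,\,b\in B}\chi(a,b)\ge\eta\qquad\text{or}\qquad\min\{\sigma(A,B),1\}\ge\eta\,\theta(O).$$

If all pairs within a cluster have $\chi\ge\eta$, as BDLT require, the cluster is $\eta$-cohesive. Without any assumption, every cluster is $(\gamma/\Theta)$-cohesive.

The example of the introduction is
$$L(\mathbf x,y)=\Big(1-\frac1{2N}\Big)\max_ax_a+\frac y2+\frac1{2N}\sum_{a=1}^N\max(x_a,y).$$
It has one cluster, with $\Theta\le2$ and $\gamma\ge1/2$, while its smallest extremal correlation is $1/(2N)$.

### 2.3 Insufficiency of low-order margins

One might hope to repair pairwise methods by using triples, or margins of some other fixed order. This is impossible.

**Theorem 1.** Let $\delta\in(0,1)$, $1\le q\le\sqrt{\delta d}/2$, $n\ge1$ and $\xi>0$. There are two i.i.d. processes in $\mathbb R^d$, each with $\gamma\ge1/2$, $\Theta\le2$ and $\|C_m-C_\infty\|_\infty\le\delta$ for every $m$, such that:

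1. the first has the clusters $[d-1]$ and $\{d\}$, and the second has the single cluster $[d]$;
2. for every set of at most $q$ components, the two laws of the first $n$ observations of these components are within $\xi$ in total variation.

So no prescribed accuracy on all $q$-variate margins suffices to tell the two partitions apart.

For small fixed $\delta$, the order $\sqrt d$ cannot be increased. The conjunction of $d$ bits is uniformly approximated, to any fixed accuracy, by a polynomial of degree $O(\sqrt d)$ (Nisan and Szegedy, 1994). Margins of that order therefore determine $C_m$ up to a small constant. On the other hand, two limit copulas with $\gamma\ge1/2$, $\Theta\le2$ and different partitions are a fixed distance apart, as one sees at the points $\exp(-\mathbf 1_A/4)$.

## 3. Optimal estimation of minimally separated clusters

### 3.1 Inference in general AI-block models

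The algorithm treats each group found so far as a single variable, which is extreme when one of its members is. It then looks for dependence between these new variables. We call it GECO, for Group Extremal COrrelation.

> **Algorithm (GECO).** Input: $\mathbf M_1,\dots,\mathbf M_k$, a number of rounds $T\ge1$ and a threshold $\tau$.
>
> 1. Form $T+1$ consecutive stretches $I_0,\dots,I_T$ of $b=\lfloor k/(T+1)\rfloor\ge1$ indices each.
> 2. For $j\in[d]$ and $p\in\mathcal L=\{2^{-l}:2\le l\le2+\lceil\log_2d\rceil\}$, let $\hat q_j(p)$ be the smallest number exceeded by at most $pb$ of the values $M_{i,j}$, $i\in I_0$.
> 3. Let $\mathcal P_0$ be the partition into singletons. For $t=1,\dots,T$:
>    - write $\hat F_{t,p}(A)$ for the fraction of $i\in I_t$ such that $M_{i,a}\le\hat q_a(p)$ for all $a\in A$;
>    - link distinct $A,B\in\mathcal P_{t-1}$ if $\max_{p\in\mathcal L}\{\hat F_{t,p}(A\cup B)-\hat F_{t,p}(A)\hat F_{t,p}(B)\}>\tau$;
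>    - obtain $\mathcal P_t$ by merging the groups in each connected component.
> 4. Return $\hat O=\mathcal P_T$.

The procedure depends only on ranks and takes $O(kd^2\ln d+dk\ln k)$ operations. Each round uses a new stretch, so only $O(d^2)$ groups need to be controlled per round, however large they are.

### 3.2 Estimation in growing dimensions

**Theorem 2.** Consider any AI-block model with $\bar\varphi<\infty$. Let $\alpha\in(0,1)$ and
$$\psi=(1+2\bar\varphi)\sqrt{\frac{\ln\{2(T+1)d^3/\alpha\}}{b}},\qquad\tau\ge3(\delta_m+\psi),\qquad\eta=1408\,\tau.$$
With probability at least $1-\alpha$, the output of GECO has the following properties.

1. Every group of $\hat O$ is contained in a cluster.
2. Every $\eta$-cohesive cluster $O$ with $T\ge2\lceil\log_2\theta(O)\rceil+2$ belongs to $\hat O$. For any $T$, so does every cluster that is connected by pairs with $\chi\ge\eta$.
3. If $\eta\Theta\le1$ and $T\ge2\lceil\log_2\Theta\rceil+2$, then $\mathrm{SECO}(\hat O)\le\eta\Theta\,\theta([d])$.

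Parts 1 and 3 require no separation. With $T=1$, part 2 gives the rate of ECO, with connectivity in place of Condition $\mathcal B$. Since every cluster is $(\gamma/\Theta)$-cohesive, part 2 also gives the following general guarantee.

**Corollary 1.** Take $T=2\lceil\log_2\Theta\rceil+2$, $\alpha=1/d$ and $\tau=3(\delta_m+\psi)$. Then $\mathbb P\{\hat O=\bar O\}\ge1-1/d$ whenever
$$\gamma\ge C\,\Theta\left(\delta_m+(1+\bar\varphi)\sqrt{\frac{\ln(2\Theta)\ln d}{k}}\right).\tag{2}$$

If $\Theta$ is unknown, one may replace it by $\min(k,d)$ in $T$ and in the logarithm.

The bound in Section 3.4 of BDLT has the factor $G\max_g|\bar O_g|^2$ where (2) has $\Theta\sqrt{\ln(2\Theta)}$. The latter can stay bounded as the clusters grow. In the example of Section 2.2, with a small constant bias, $O(\ln d)$ block maxima suffice for GECO, whereas the guarantee for ECO needs order $d^2\ln d$. The same $O(\ln d)$ block maxima separate the two processes of Theorem 1 when $\delta$ is a small constant.

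**Remark 1.** Theorem 2 also applies under $\beta$-mixing. By Berbee's coupling lemma (Rio, 2017, Chapter 5), the odd-numbered block maxima coincide with an i.i.d. sequence outside an event of probability at most $k\beta(m)$. One applies the theorem to these, with $\bar\varphi=0$.

### 3.3 A minimax lower bound

The factor $\Theta$ in (2) cannot be avoided by any method.

**Theorem 3.** Let $\Theta_*\ge2$, $d\ge16\Theta_*^2$, $\delta_*\ge0$, $m,k\ge1$ and
$$0<\gamma_*\le c\min\left\{1,\ \Theta_*\left(\delta_*+\sqrt{\frac{\ln d}{k\ln(ek)}}\right)\right\}.\tag{3}$$
For every estimator $\hat O$ based on $\mathbf M_1,\dots,\mathbf M_k$, there is an i.i.d. process with $\Theta\le\Theta_*$, $\gamma\ge\gamma_*$ and $\delta_m\le\delta_*$ such that
$$\mathbb P\{\hat O=\bar O\}\le\exp(-d^{1/4}/4)<1/2.$$

The bias terms in (2) and (3) match up to a constant. The stochastic terms differ by $\sqrt{\ln(2\Theta)\ln(ek)}$, which is $O(\ln(ek))$ whenever (2) holds with finite $\gamma$. Up to this factor, the difficulty of the problem is determined by the ratio $\gamma/\Theta$.

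The logarithm in (3) has the same origin as the infinite Fisher information at independence found by Tawn (1988).

### 3.4 Selection of the threshold parameter

The threshold can be set from upper bounds on $\delta_m$ and $\bar\varphi$. It can also be set from a lower bound $\eta$ on cohesion, by taking $\tau=\eta/1408$.

If $G$ is known, neither is needed. Run GECO for $\tau=2^{-j}$, $0\le j\le\log_2k$, and keep the largest $\tau$ whose output has at most $G$ groups. Suppose that (2) holds with $2C$ in place of $C$. Some grid value then returns $\bar O$, and every larger one returns a refinement of $\bar O$. So the rule selects $\bar O$ with probability at least $1-(1+\log_2k)/d$.

## 4. Hypotheses discussion for a persistent process

We now check that $\delta_m$ can be small in arbitrary dimension. Let $L$ be any stable tail dependence function and let $\beta>0$. Draw i.i.d. innovations from the Archimax copula (Charpentier et al., 2014)
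$$D(\mathbf u)=\big\{1+L(u_1^{-\beta}-1,\dots,u_d^{-\beta}-1)\big\}^{-1/\beta}.$$
At each time, independently, let $\mathbf Z_t$ be a new innovation with probability $\pi\in(0,1]$, and let $\mathbf Z_t=\mathbf Z_{t-1}$ otherwise. This is the random repetition model of Bücher and Segers (2014). The nested example simulated by BDLT is the case where $L$ is a sum of logistic functions. Different clusters are dependent at every finite level.

**Proposition 1.** For all $d$, $L$ and $m$, this process satisfies $\bar\varphi\le1/\pi$ and
$$0\le C_m(e^{-\mathbf x})-e^{-L(\mathbf x)}\le\frac{4(1+\beta)}{\pi m}.$$

Choose $m$ of order $\{n/(\ln(2\Theta)\ln d)\}^{1/3}$. Corollary 1 then recovers the partition of every $L$ for which $\gamma/\Theta$ exceeds a multiple of $\{\ln(2\Theta)\ln(d)/n\}^{1/3}$. The multiple depends only on $\beta$ and $\pi$.

## 5. Conclusions

Every AI-block model can be recovered in polynomial time. The required number of block maxima is $(\Theta/\gamma)^2\ln d$ up to logarithmic factors, provided the bias is below a constant times $\gamma/\Theta$. Reaching this bound requires statistics of large groups, since margins of order much below $\sqrt d$ do not identify the partition.

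A logarithmic gap remains between (2) and (3). Theorem 3 concerns procedures that use block maxima of a given length, and so covers all procedures only when $m=1$. We have not optimised the constants, and the algorithm has yet to be studied numerically.

## References

Ahn, K. J., Guha, S. and McGregor, A. (2012). Analyzing graph structure via linear measurements. *Proc. SODA*.

Beirlant, J., Goegebeur, Y., Segers, J. and Teugels, J. (2004). *Statistics of Extremes*. Wiley.

Bernard, E., Naveau, P., Vrac, M. and Mestre, O. (2013). Clustering of maxima: spatial dependencies among heavy rainfall in France. *J. Climate* 26.

Bogdanov, A. and Wang, B. (2020). Learning and testing variable partitions. arXiv:2003.12990.

Borůvka, O. (1926). O jistém problému minimálním. *Práce Mor. Přírodověd. Spol.* 3.

Boulin, A. (2024). Estimating max-stable random vectors with discrete spectral measure using model-based clustering. arXiv:2402.01609.

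Boulin, A., Di Bernardino, E., Laloë, T. and Toulemonde, G. (2023a). High-dimensional variable clustering based on maxima of a weakly dependent random process. arXiv:2302.00934.

Boulin, A., Di Bernardino, E., Laloë, T. and Toulemonde, G. (2023b). Identifying regions of concomitant compound precipitation and wind speed extremes over Europe. arXiv:2311.11292.

Bücher, A. and Segers, J. (2014). Extreme value copula estimation based on block maxima of a multivariate stationary time series. *Extremes* 17.

Butsch, L. and Fasen-Hartmann, V. (2026). Statistical inference for extremal directions in high-dimensional spaces. arXiv:2603.26618.

Capel, A., Demangeot, M., Meyer, N. and Toulemonde, G. (2026). Inference for Hüsler–Reiss block models. arXiv:2609.26501.

Charpentier, A., Fougères, A.-L., Genest, C. and Nešlehová, J. (2014). Multivariate Archimax copulas. *J. Multivariate Anal.* 126.

Chiapino, M., Sabourin, A. and Segers, J. (2019). Identifying groups of variables with the potential of being large simultaneously. *Extremes* 22.

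Ferreira, H. (2011). Dependence between two multivariate extremes. *Statist. Probab. Lett.* 81.

Ferreira, H. and Ferreira, M. (2011). Extremal dependence: some contributions. arXiv:1108.1972.

Goix, N., Sabourin, A. and Clémençon, S. (2017). Sparse representation of multivariate extremes with applications to anomaly detection. *J. Multivariate Anal.* 161.

Linial, N. and Nisan, N. (1990). Approximate inclusion-exclusion. *Combinatorica* 10.

Narasimhan, M. and Bilmes, J. (2004). PAC-learning bounded tree-width graphical models. *Proc. UAI*.

Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4.

Rio, E. (2017). *Asymptotic Theory of Weakly Dependent Random Processes*. Springer.

Špalek, R. (2008). A dual polynomial for OR. arXiv:0803.4516.

Tawn, J. A. (1988). Bivariate extreme value theory: models and estimation. *Biometrika* 75.

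## Appendix A. Details on mixing coefficients

Let $\mathcal F_i$ be generated by $(\mathbf M_j)_{j\le i}$. Define $\varphi(h)$ as the supremum of $|\mathbb P(E'\mid E)-\mathbb P(E')|$ over $E\in\mathcal F_0$ of positive probability and events $E'$ determined by $(\mathbf M_j)_{j\ge h}$. Put $\bar\varphi=\sum_{h\ge1}\varphi(h)$. Each $\varphi(h)$ is at most the corresponding coefficient of $(\mathbf Z_t)$.

Almost surely, the conditional law of $\mathbf M_{i+h}$ given $\mathcal F_i$ is within $\varphi(h)$, in total variation, of the law $P$ of $\mathbf M_1$. We need a conditional form of the Hoeffding inequality for mixing sequences (see Rio, 2017, Chapter 2).

**Lemma 1.** Let $D$ be a Borel set that depends measurably on $\mathcal F_{i_0}$, and let $\ell\ge3$. With conditional probability at least $1-2e^{-\ell}$ given $\mathcal F_{i_0}$,
$$\Big|\frac1b\sum_{i=i_0+1}^{i_0+b}\mathbb 1\{\mathbf M_i\in D\}-P(D)\Big|\le(1+2\bar\varphi)\sqrt{\ell/b}.$$

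*Proof.* Let $S$ be the sum. Then $|\mathbb E[S\mid\mathcal F_{i_0}]-bP(D)|\le\bar\varphi$. Up to an $\mathcal F_{i-1}$-measurable term, the increment $\mathbb E[S\mid\mathcal F_i]-\mathbb E[S\mid\mathcal F_{i-1}]$ equals
$$\mathbb 1\{\mathbf M_i\in D\}+\sum_{i<j\le i_0+b}\big\{\mathbb P(\mathbf M_j\in D\mid\mathcal F_i)-P(D)\big\}.$$
This lies in an interval of length $1+2\bar\varphi$. By the Azuma–Hoeffding inequality, the error is at most $\bar\varphi/b+(1+2\bar\varphi)\sqrt{\ell/(2b)}$ with the stated probability. Since $b\ell\ge3$, the claim follows. ∎

## Appendix B. Proofs of main results

### B.1 Proofs of Section 2

We use the following construction here and in Theorem 3. Let $\Lambda$ be a measure on $(0,\infty]^d\setminus\{\boldsymbol\infty\}$ whose margins on $(0,\infty)$ are Lebesgue measure. We describe a point by its finite coordinates. Let $\mathbf X$ be the componentwise minimum of a Poisson process with intensity $\Lambda$, and let the $\mathbf Z_t$ be i.i.d. copies of $-\mathbf X$. With $\ell(\mathbf x)=\Lambda\{\mathbf y:y_j\le x_j\text{ for some }j\}$,
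$$\mathbb P(\mathbf X>\mathbf x)=e^{-\ell(\mathbf x)},\qquad C_m(e^{-\mathbf x})=e^{-m\ell(\mathbf x/m)}.\tag{4}$$

To *break* a part of $\Lambda$ is to replace it by its projections on a set of coordinates and on the complement. This preserves the margins. Breaking a part of mass $v$ changes $\Lambda$ by at most $3v$ in total variation norm. Coupling the Poisson processes shows that it changes the law of $\mathbf X$ by at most $3v$.

*Proof of Theorem 1.* Put $K=\lceil2/\delta\rceil$ and $N=d-1$. The assumption on $q$ gives $N\ge Kq^2$.

**Two laws with equal moments.** Consider the $q+2$ nodes $0,1,K,4K,\dots,q^2K$. Give node $z$ a weight $w_z$ proportional to $1/\prod_{z'\ne z}(z-z')$, normalised by $w_0=1$. These are divided-difference weights, so they annihilate all polynomials of degree at most $q$. For $1\le j\le q$,
$$|w_{Kj^2}|=\frac1{Kj^2-1}\prod_{l\le q,\ l\ne j}\frac{l^2}{|l^2-j^2|}=\frac1{Kj^2-1}\cdot\frac{2(q!)^2}{(q-j)!\,(q+j)!}\le\frac4{Kj^2}.$$
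These bounds sum to less than $7/K$, and $w_1<0$.

Normalise the positive and negative parts of $w$ to probability laws $\mu_0$ and $\mu_1$. They have the same moments up to order $q$. Moreover $\mu_0(\{0\})\ge1-7/K$ and $\mu_1(\{0\})=0$.

Let $S_i\subset[N]$ be uniform given its size, which has law $\mu_i$. For $J\subset[N]$, the probability that $J\subset S_i$ is the expectation of a polynomial of degree $|J|$ in that size. By inclusion–exclusion, $S_0\cap J$ and $S_1\cap J$ have the same law when $|J|\le q$. In particular $p=\mathbb P(1\in S_i)$ does not depend on $i$.

**The processes.** Use three kinds of points, each taking a single value with intensity proportional to Lebesgue measure:

- points on all of $[N]$, at rate $1-p/2$;
- points on $\{d\}$, at rate $1/2$;
- points on $S_i\cup\{d\}$, at rate $1/2$, with $S_i$ drawn independently for each point.

Write $x_S=\max_{a\in S}x_a$, with $x_\emptyset=0$. Then $\ell$ equals
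$$L_i(\mathbf x,y)=(1-p/2)\,x_{[N]}+y/2+\tfrac12\mathbb E\max(x_{S_i},y).$$
The functions $L_0$ and $L_1$ have the same margins of order $q$.

The second process is given by $L_1$. It has no bias, and $\theta([d])\le2$. A split that separates two elements of $[N]$ has $\sigma\ge1-p/2\ge1/2$. The remaining split has $\sigma=\frac12\mathbb P(S_1\ne\emptyset)=1/2$.

For the first process, start from $L_0$. Break the points of the third kind with value at most $\omega$ between $[N]$ and $\{d\}$. Then
$$m\ell\big((\mathbf x,y)/m\big)=L_0(\mathbf x,y)+\tfrac12\mathbb E\min(x_{S_0},y,m\omega).$$
As $m\to\infty$ this increases to $(1-p/2)x_{[N]}+\frac12\mathbb E\,x_{S_0}+y$. The clusters are therefore $[N]$ and $\{d\}$, with $\Theta\le2$ and $\gamma\ge1/2$. Since $L_0\ge y$,
$$0\le C_m-C_\infty\le\tfrac12\,ye^{-y}\,\mathbb P(S_0\ne\emptyset)\le\frac7{2eK}\le\delta.$$
Finally, breaking changes the law of $n$ observations by at most $3n\omega/2$. Choose $\omega\le2\xi/(3n)$. ∎

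### B.2 Proofs of Section 3: the upper bound

In the representation (1), let $\Gamma_A=\{(w,r):0<r<\max_{a\in A}f_a(w)\}$. Under the product of $H$ and Lebesgue measure, $\Gamma_A$ has mass $\theta(A)$ and $\Gamma_A\cap\Gamma_B$ has mass $\sigma(A,B)$. Hence $\sigma$ is monotone and subadditive in each argument.

For disjoint groups $A_1,\dots,A_r\subset O$, put $W=\sum_i\theta(A_i)$ and $Q=\sum_{i\ne j}\sigma(A_i,A_j)$, the sum being over ordered pairs. Bonferroni's inequality, and the Cauchy–Schwarz inequality applied to $\sum_i\mathbb 1_{\Gamma_{A_i}}$, give
$$W\le\theta(O)+Q/2,\qquad W^2\le\theta(O)(W+Q).\tag{5}$$

The first lemma is deterministic. It shows that logarithmically many rounds suffice.

**Lemma 2.** Let $O$ be a cluster, $\vartheta=\theta(O)$, $J=\lceil\log_2\vartheta\rceil$ and $\lambda>0$. Let $\mathcal P_0$ be the partition of $O$ into singletons, and let each $\mathcal P_{t+1}$ be obtained by merging groups of $\mathcal P_t$. Suppose that $A,B\in\mathcal P_t$ are merged whenever
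$$\chi(A,B)\ge\lambda\quad\text{and}\quad\lambda\max\{\theta(A),\theta(B)\}\le1.\tag{6}$$

(a) If $\lambda\vartheta\le1/16$, then $\sum_{A\in\mathcal P_t}\theta(A)\le\vartheta+8\lambda\vartheta^2$ for $t\ge J+2$.

(b) If $O$ is $16\lambda$-cohesive, then $\mathcal P_{2J+2}=\{O\}$.

*Proof.* Let $r_t$, $W_t$ and $Q_t$ be the quantities above for $\mathcal P_t$. Two singletons with $\chi\ge\lambda$ satisfy (6), so variables in different groups of $\mathcal P_1$ have $\chi<\lambda$.

(a) Pick one variable in each group of $\mathcal P_1$. The second inequality in (5) gives $r_1^2\le\vartheta(r_1+\lambda r_1^2)$. Therefore $r_t\le r_1\le2\vartheta$ for $t\ge1$, and $W_1\le2\vartheta^2$.

The second condition in (6) holds for all subgroups of $O$. So two groups of $\mathcal P_t$ that remain apart satisfy $\sigma(A,B)\le\lambda\{\theta(A)+\theta(B)\}$. By subadditivity,
$$Q_{t+1}\le2\lambda r_tW_t.\tag{7}$$
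The first inequality in (5) now gives, for $t\ge1$,
$$W_{t+1}\le\vartheta+\lambda r_tW_t\le\vartheta+W_t/8.$$
Hence $W_t\le8\vartheta/7+2\vartheta^2\,8^{1-t}\le4\vartheta$ for $t\ge J+1$. Substituting this and $r_t\le2\vartheta$ in the middle expression proves (a).

(b) We may assume $r_1\ge2$. A split of $O$ into unions of groups of $\mathcal P_1$ is crossed by no pair with $\chi\ge\lambda$. By cohesion, every such split satisfies $\min(\sigma,1)\ge16\lambda\vartheta$. In particular $\lambda\vartheta\le1/16$, so the bounds in (a) hold.

Let $t\ge J+1$ and suppose that $r_{t+1}\ge2$. Each $A\in\mathcal P_{t+1}$ satisfies
$$16\lambda\vartheta\le\sigma(A,O\setminus A)\le\sum_{B\in\mathcal P_{t+1},\,B\ne A}\sigma(A,B).$$
Summing over $A$ and using (7) gives $16\lambda\vartheta r_{t+1}\le8\lambda\vartheta r_t$, so the number of groups is halved. If $r_{2J+2}\ge2$, this happens $J+1$ times, and $r_{2J+2}\le2\vartheta/2^{J+1}\le1$. This is a contradiction. ∎

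*Proof of Theorem 2.* Put $\lambda=88\tau$, so that $\eta=16\lambda$.

**A concentration event.** For $j\in[d]$ and $p\in\mathcal L$, choose points $q_j^-(p)$ and $q_j^+(p)$ that $M_{1,j}$ exceeds with probabilities $3p/2$ and $p/2$. Apply Lemma 1 on $I_0$ to these exceedance events.

In round $t$, apply Lemma 1 on $I_t$ to the sets defining $\hat F_{t,p}(A)$, where $A$ is a group of $\mathcal P_{t-1}$ or a union of two such groups. These sets are determined by the earlier stretches.

Since $|\mathcal L|\le d$, each stretch involves at most $d^3$ sets. With probability at least $1-\alpha$, all the empirical frequencies are therefore within $\psi$ of their probabilities. We work on this event.

Fix $p$ and put $x_j=-\ln P\{\mathbf z:z_j\le\hat q_j(p)\}\in[0,\infty]$. Let $A,B\in\mathcal P_{t-1}$ each lie in a cluster. By the definition of $\delta_m$, the statistic $\hat F_{t,p}(A\cup B)-\hat F_{t,p}(A)\hat F_{t,p}(B)$ is within $3(\delta_m+\psi)\le\tau$ of
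$$\Delta_p=e^{-L(\mathbf x_{A\cup B})}-e^{-L(\mathbf x_A)-L(\mathbf x_B)}.$$

**No false link.** If $A$ and $B$ lie in different clusters, then $\Delta_p=0$ for every $p$, and they are not linked. Induction on $t$ proves part 1.

**Groups satisfying (6) are linked.** Let $v=\max\{\theta(A),\theta(B)\}$, and choose $p\in\mathcal L$ with $1/8<pv\le1/4$. By (6),
$$4\psi\le\lambda/66\le1/(66v)<p.$$
The empirical frequencies at $q_j^\pm(p)$ then force $q_j^-(p)<\hat q_j(p)\le q_j^+(p)$. Since $p\le1/4$, it follows that $p/2\le x_j\le2p$ for all $j$.

Consequently $L(\mathbf x_A)+L(\mathbf x_B)\le4pv\le1$. Also, by (1),
$$L(\mathbf x_A)+L(\mathbf x_B)-L(\mathbf x_{A\cup B})=\int\min\Big(\max_{a\in A}x_af_a,\ \max_{b\in B}x_bf_b\Big)dH\ge\frac p2\,\sigma(A,B)\ge\frac{\chi(A,B)}{16}.$$
Thus $\Delta_p\ge\lambda/(16e)>2\tau$, and $A$ and $B$ are linked.

**Conclusion.** Lemma 2 applies within every cluster. Its part (b) gives the first assertion of part 2. The second assertion holds because all pairs with $\chi\ge\lambda$ are linked in the first round. For part 3, sum Lemma 2(a) over the clusters and use $\theta([d])=\sum_g\theta(\bar O_g)$. ∎

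Corollary 1 follows because $\Theta\le d$ and $b\ge k/\{2(T+1)\}$, so that $\psi\le C(1+\bar\varphi)\sqrt{\ln(2\Theta)\ln(d)/k}$.

### B.3 Proofs of Section 3: the lower bound

The hard instances consist of two groups whose dependence is spread evenly over all pairs between them. Put
$$s=\lfloor\Theta_*/2\rfloor,\qquad\kappa=2\gamma_*,\qquad\varepsilon=\kappa/s\le8\gamma_*/\Theta_*.$$
We take $c\le1/8$, so that $\varepsilon\le\kappa\le1/4$.

Let $\nu$ be the measure on $(0,\infty)^2$ with density $2xy/(x+y)^3$. Its margins are Lebesgue measure, and
$$\nu\big((0,x]\times(0,y]\big)=\frac{xy}{x+y},\qquad\nu\{x+y\le\omega\}=\frac\omega3,\qquad\nu(tD)=t\,\nu(D).$$

On two groups $A,B$ of size $s$, use the construction of Appendix B.1 with the following points:

- points with a common value on all of $A$, at rate $1/2$, and likewise on $B$;
- points on each pair $(a,b)\in A\times B$, with intensity $\kappa s^{-2}\nu$;
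- points on each single coordinate, at rate $1/2-\varepsilon\ge1/4$.

For a measure $\nu'\le\nu$, keep the part $\nu'$ of each pair intensity and break the rest. Call $Q(\nu')$ the resulting law of $\mathbf X$. Its exponent is
$$\ell(\mathbf x,\mathbf y)=L_0(\mathbf x,\mathbf y)-\frac\kappa{s^2}\sum_{a,b}\nu'\big((0,x_a]\times(0,y_b]\big),$$
where
$$L_0(\mathbf x,\mathbf y)=\tfrac12\Big(\max_ax_a+\max_by_b+z\Big),\qquad z=|\mathbf x|+|\mathbf y|.$$
Write $L_1$ for the exponent of $Q(\nu)$.

Under $L_0$ the clusters are $A$ and $B$. Under $L_1$ the only cluster is $A\cup B$, and $\sigma(A,B)=\kappa/2=\gamma_*$. Every other split of a cluster has $\sigma\ge1/2$. In both models $\Theta\le s+1\le\Theta_*$ and $\gamma\ge\gamma_*$.

Let $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ denote the squared Hellinger distance.

**Lemma 3.** $h^2\big(Q(\nu),Q(0)\big)\le C\varepsilon^2\ln(e/\varepsilon)$.

*Proof.* Let $\nu_+$ be the restriction of $\nu$ to $\{x+y>\varepsilon^2\}$. The coupling bound of Appendix B.1 gives $h^2(Q(\nu),Q(\nu_+))\le2\kappa\varepsilon^2$. It remains to compare $Q(\nu_+)$ with $Q(0)$, which we do by bounding the Fisher information along a path between them.

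Put $R(x,y)=\nu_+((0,x]\times(0,y])$ and $\bar R=s^{-2}\sum_{a,b}R(x_a,y_b)$. For $0\le v\le\kappa$, the law $Q_v=Q(v\nu_+/\kappa)$ has survival function $S_v=\exp(-L_0+v\bar R)$. Separating the single-coordinate points at rate $1/4$ shows that $Q_v$ is the law of $\min(\mathbf Y,\mathbf V_v)$. Here $\mathbf Y$ has i.i.d. exponential coordinates of rate $1/4$, and $\mathbf V_v$ is independent of $\mathbf Y$ with survival function $e^{z/4}S_v$.

Define the kernel
$$K=R-4\partial_xR-4\partial_yR+16\,\partial_{xy}R.$$
Differentiating $e^{-(x+y)/4}R(x,y)$ in both variables and integrating back gives
$$\mathbb E\big[K(Y_a,Y_b)\,\mathbb 1\{Y_a>x,\,Y_b>y\}\big]=e^{-(x+y)/4}R(x,y).\tag{8}$$
Since $R$ vanishes on the axes, $K(Y_a,Y_b)$ has conditional mean zero given either argument. The $s^2$ variables $K(Y_a,Y_b)$ are therefore orthogonal.

We have $0\le R\le x$, both first derivatives of $R$ lie in $[0,1]$, and
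$$0\le\partial_{xy}R\le\frac{\mathbb 1\{x+y>\varepsilon^2\}}{2(x+y)}.$$
Hence $\mathbb EK^2\le C\ln(e/\varepsilon)$. The variable $U=s^{-2}\sum_{a,b}K(Y_a,Y_b)$ thus satisfies
$$\mathbb EU^2\le Cs^{-2}\ln(e/\varepsilon).$$

By (8) and independence,
$$\mathbb E\big[U\,\mathbb 1\{\min(\mathbf Y,\mathbf V_v)>(\mathbf x,\mathbf y)\}\big]=\bar RS_v=\partial_vS_v.$$
Finite signed measures are determined by their values on upper orthants. So, for every Borel set $D$,
$$Q_v(D)-Q_0(D)=\int_0^v\mathbb E\big[U\,\mathbb 1\{\min(\mathbf Y,\mathbf V_w)\in D\}\big]\,dw.$$

Take a finite Borel partition $(D_i)$ and put $p_i(v)=Q_v(D_i)$. By the Cauchy–Schwarz inequality, for almost every $v$,
$$p_i'(v)^2\le p_i(v)\,\mathbb E\big[U^2\,\mathbb 1\{\min(\mathbf Y,\mathbf V_v)\in D_i\}\big].$$
For each $\xi>0$, the curve $v\mapsto(\sqrt{p_i(v)+\xi})_i$ therefore has Euclidean speed at most $\frac12(\mathbb EU^2)^{1/2}$. Let $\xi\to0$ and take the supremum over partitions. This gives $h^2(Q_\kappa,Q_0)\le\kappa^2\mathbb EU^2/4$, and the triangle inequality completes the proof. ∎

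*Proof of Theorem 3.* Take $N=\lfloor d/(2s)\rfloor\ge\sqrt d$ independent copies of the system $(A,B)$, and let any remaining variables be independent. Each copy is of type 0 or type 1, independently and with equal probabilities. Type 0 has law $Q(0)$. Type 1, specified below, has limit $L_1$.

Let $\rho$ be the Hellinger affinity between the two laws of the data from one copy. The Bayes error for its type is at least $\rho^2/4$. Exact recovery identifies all $N$ types, and the posterior is a product. So the average probability of success is at most $\exp(-N\rho^2/4)$. It suffices to obtain $\rho^2\ge d^{-1/4}$ and $\delta_m\le\delta_*$.

Put $a=\sqrt{\ln(d)/(k\ln(ek))}$. By (3), $\varepsilon\le16c\max(\delta_*,a)$ and $\varepsilon\le2c$.

**Case $a\ge\delta_*$.** Let type 1 have law $Q(\nu)$. Both types are max-stable, so $\delta_m=0$, and the data from one copy are $k$ independent copies of $-\mathbf X/m$.

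We have $\varepsilon\le16c\min(1,a)$ and $a\ge1/k$, and the function $\varepsilon^2\ln(e/\varepsilon)$ is increasing on $(0,1]$. For small $c$, Lemma 3 therefore gives $h^2\le1$ and $kh^2\le\ln(d)/8$. Thus
$$\rho^2=(1-h^2/2)^{2k}\ge e^{-2kh^2}\ge d^{-1/4}.$$

**Case $a<\delta_*$.** Let type 1 have law $Q(\nu')$, where $\nu'$ is the restriction of $\nu$ to $\{x+y\le\omega\}$. By (4) and homogeneity, passing to blocks of length $m$ replaces $\omega$ by $m\omega$. The limit is therefore $L_1$, and $e^{-L_0}\le C_m\le e^{-L_1}$.

Since $L_0-L_1\le\varepsilon z/2$ and $L_1\ge z/4$, the bias of one copy is at most
$$\sup_{z\ge0}\ \tfrac12\varepsilon z\,e^{-z/4}\le\varepsilon.$$
Two clusters involve at most two copies, so $\delta_m\le2\varepsilon\le\delta_*$ for small $c$. Finally, the two laws of $mk$ observations differ by at most $mk\kappa\omega$ in total variation. Hence $\rho\to1$ as $\omega\to0$, and a small $\omega$ gives $\rho^2\ge d^{-1/4}$. ∎

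### B.4 Proofs of Section 4

*Proof of Proposition 1.* After a renewal, the process is independent of its past. Hence $\varphi(h)\le(1-\pi)^h$ and $\bar\varphi\le1/\pi$.

A block maximum is the maximum of $N=1+\mathrm{Bin}(m-1,\pi)$ independent innovations. Given $N$, let $S$ have the gamma law with shape $N/\beta$ and unit scale. Put $V=S/\mathbb ES$ and $g(y)=\mathbb Ee^{-yV}$. Since $\mathbb Ee^{-yS}=\mathbb E(1+y)^{-N/\beta}$ and $L$ is homogeneous,
$$C_m\big(g(y_1),\dots,g(y_d)\big)=g(L(\mathbf y)).$$

The function $G=-\ln g$ is increasing and concave, with $G(0)=0$ and $G'(0)=1$. Put $x_j=G(y_j)$. Because $y_j\le L(\mathbf y)$,
$$y_j\,\frac{G(L(\mathbf y))}{L(\mathbf y)}\le x_j\le y_j.$$
Monotonicity and homogeneity of $L$ give $G(L(\mathbf y))\le L(\mathbf x)\le L(\mathbf y)$. Therefore
$$e^{-L(\mathbf x)}\le C_m(e^{-\mathbf x})\le g(L(\mathbf x)).$$

For all $z,v\ge0$,
$$e^{-zv}-e^{-z}+ze^{-z}(v-1)\le4(v-1)^2.$$
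This follows from Taylor's formula when $v\ge1/2$; otherwise the left side is at most $1$. Taking expectations with $v=V$ yields
$$g(z)-e^{-z}\le4\operatorname{Var}V=4\left\{\frac\beta{\mathbb EN}+\frac{\operatorname{Var}N}{(\mathbb EN)^2}\right\}\le\frac{4(1+\beta)}{\pi m}.\qquad∎$$
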